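# Sharp continuity and locking of the secrecy capacity of compound and arbitrarily varying wiretap channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boche, Schaefer and Poor proved that the secrecy capacity of a compound wiretap channel is continuous, with a modulus depending on both output alphabets. We prove a smaller modulus together with matching lower bounds. For an ordinary wiretap channel, we remove the dependence on the eavesdropper's alphabet. We then show that this stronger bound fails for compound channels: an arbitrarily small change of the eavesdropper's channel can lower the capacity from almost $\log|\mathcal Y|$ to an arbitrarily small fraction of it. For arbitrarily varying wiretap channels we also find the largest possible discontinuity of the unassisted capacity. Finally, we prove that the randomness-assisted capacity is additive, which disproves a conjecture of Nötzel, Wiese and Boche.

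## 1. Setting and previous results

Logarithms are binary, $h$ is the binary entropy, and $\wedge$ denotes the minimum. The alphabets of the sender, the legitimate receiver (Bob) and the eavesdropper (Eve) have finite sizes
$$q=|\mathcal X|,\qquad a=|\mathcal Y|,\qquad b=|\mathcal Z|,$$
all at least 2. The distance between channels is
$$\operatorname{dist}(W,W')=\tfrac12\max_x\|W(\cdot|x)-W'(\cdot|x)\|_1 .$$
For sets of channels we use the induced Hausdorff distance. This normalization is half that of [1].

Define
$$f_k(t)=\max_{0\le s\le t}\,[h(s)+s\log(k-1)]=\begin{cases}h(t)+t\log(k-1),&t\le1-1/k,\\ \log k,&1-1/k\le t\le 1.\end{cases}$$
This function is concave in $t$ and nondecreasing in $t$ and $k$. It satisfies $t\log k\le f_k(t)\le f_2(t)+t\log k$.

### Capacity formulas

Let $\mathcal W$ and $\mathcal V$ be the sets of possible channels to Bob and Eve. Given jointly distributed finite random variables $(U,X^n)$ and a channel $B$ on $\mathcal X^n$, write $I(U;B)$ for the mutual information between $U$ and the output of $B$ on input $X^n$. The strong secrecy capacity is
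$$C(\mathcal W,\mathcal V)=\lim_{n\to\infty}\frac1n\sup_{U,X^n}\Big[\inf_{B\in\mathcal B_n}I(U;B)-\sup_{E\in\mathcal E_n}I(U;E)\Big]\tag{1}$$
in each of the following two models.

* **Compound model** ([2]; also [1, Theorem 1]). Here $\mathcal B_n=\{W^{\otimes n}:W\in\mathcal W\}$ and $\mathcal E_n=\{V^{\otimes n}:V\in\mathcal V\}$.
* **Arbitrarily varying (AV) model**, with common randomness known to Eve [3]. Here $\mathcal W,\mathcal V$ are finite, $\mathcal B_n=\{W^{\otimes n}:W\in\operatorname{conv}\mathcal W\}$, and $\mathcal E_n=\{V_1\otimes\dots\otimes V_n:V_i\in\mathcal V\}$.

An *ordinary* wiretap channel is the case of two singletons. It belongs to both models, and its capacity is $\max_{U,X}[I(U;Y)-I(U;Z)]$ [5].

A finite family $\{W_s\}$ is *symmetrizable* if, for some channel $\sigma$, the expression $\sum_s\sigma(s|x')W_s(y|x)$ is symmetric in $x,x'$. Let $C_{\rm un}$ be the AV secrecy capacity without common randomness. By [4],
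$$C_{\rm un}=0\ \text{ if $\mathcal W$ is symmetrizable},\qquad C_{\rm un}=C\ \text{ otherwise}.\tag{2}$$

### Best previous bounds

Suppose both families move by less than a small $\varepsilon$. The continuity theorem of Boche, Schaefer and Poor [1, Theorem 2] says that the compound capacity moves by at most
$$8\varepsilon\log(ab)+8h(2\varepsilon).\tag{3}$$
Its proof uses the telescoping method of Leung and Smith [6]. Wiese, Nötzel and Boche [3] extended continuity to the AV model. It is also shown in [1] that $C_{\rm un}$ is discontinuous, and [4] characterizes the points of discontinuity.

Later entropy inequalities improve (3). Alhejji and Smith [7] proved that if two laws of $(A,B)$ are within total variation distance $\varepsilon$, and $A$ takes $k$ values, then
$$|H(A|B)-H'(A|B)|\le f_k(\varepsilon).\tag{4}$$
Inserting (4) into the proof of (3) gives $2f_a(\varepsilon)+2f_b(\varepsilon)$. Inserting Shirokov's inequality for conditional mutual information [8, Proposition 1], which builds on Winter [9], gives
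$$\varepsilon\log(ab)+2(1+\varepsilon)\,h\!\left(\frac{\varepsilon}{1+\varepsilon}\right).\tag{5}$$
We take (5) as the benchmark. For quantum channels there are also bounds in terms of the input dimension [10], and a recent sharp modulus for the entanglement-assisted capacity [11]. These results do not give the optimal modulus for secrecy capacity. Nor do they decide whether the term $\varepsilon\log b$ is needed when $b$ is much larger than $a$.

## 2. New results

Let $C,C'$ be the capacities of $(\mathcal W,\mathcal V)$ and $(\mathcal W',\mathcal V')$, where
$$\operatorname{dist}(\mathcal W,\mathcal W')\le\varepsilon,\qquad \operatorname{dist}(\mathcal V,\mathcal V')\le\eta .$$

**Theorem 1 (upper bounds).** In both models,
$$|C-C'|\le f_{q\wedge a}(\varepsilon)+f_{q\wedge b}(\eta).\tag{6}$$
For ordinary wiretap channels,
$$|C-C'|\le f_{q\wedge a}(\varepsilon)+f_{q\wedge a\wedge b}(\eta).\tag{7}$$

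For $0<\varepsilon=\eta\le\frac12$, the bound (6) is at most $\varepsilon\log((a-1)(b-1))+2h(\varepsilon)$. This is strictly below (5), and asymptotically one eighth of (3) as $\varepsilon\to0$. The proof of (6) is short. Most of the work is in the next two theorems, which show how far it is optimal.

**Theorem 2 (sharpness).** Pairs of ordinary wiretap channels attain the following differences.

**(a)** For all alphabet sizes and distances, they attain $f_{q\wedge a}(\varepsilon)$ with $\eta=0$, and $f_{q\wedge a\wedge b}(\eta)$ with $\varepsilon=0$.

**(b)** Let $\varepsilon=\eta\to0$ and $\kappa=(\log(1/\varepsilon))^{-1/2}$. They attain at least
$$2f_q(\varepsilon)-O(\kappa\varepsilon)\qquad\text{if }q\le a\text{ and }q<b,$$
$$f_{q\wedge a}(\varepsilon)+f_b(\varepsilon)-2\varepsilon-O(\kappa\varepsilon)\qquad\text{if }3\le b\le q\wedge a.$$
The implied constants are absolute.

In particular, for $q$ inputs and unrestricted finite output alphabets, the optimal modulus in both models is
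$$2\varepsilon\log\frac{e(q-1)}{\varepsilon}+o(\varepsilon).$$

One might expect (7) to hold for compound channels too. It does not. Let $\Omega(\varepsilon;a,b)$ be the supremum of $|C-C'|$ in the compound model, with $\eta=\varepsilon$ and any finite input alphabet.

**Theorem 3 (locking).**

**(a)** For every $\delta\in(0,1)$ there are a finite family $\mathcal W$ and two single eavesdropper channels $V,V'$ with $\operatorname{dist}(V,V')\le\delta$ such that, in the compound model,
$$C(\mathcal W,V)\ge(1-\delta)\log a,\qquad C(\mathcal W,V')\le\delta\log a .$$

**(b)** If $0<\varepsilon\le1$ and $\min\{1/\varepsilon,\log b\}\le\sqrt a$, then
$$\frac1{1026}\le\frac{\Omega(\varepsilon;a,b)}{\min\{\log a,\ f_a(\varepsilon)+f_b(\varepsilon)\}}\le1 .$$

So no bound $\omega(\varepsilon)\log a$ with $\omega(\varepsilon)\to0$ holds for compound channels, although (7) gives one for ordinary channels. The dependence on $b$ in (6) has the right order even when $b$ is as large as $2^{\sqrt a}$.

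The next theorem sharpens the discontinuity result of [1].

**Theorem 4 (largest jump).** Put $J_q=\log q-1+1/q$. In the AV model,
$$|C_{\rm un}-C'_{\rm un}|\le f_{q\wedge a}(\varepsilon)+f_{q\wedge b}(\eta)+J_q .$$
The term $J_q$ can be dropped unless exactly one of $\mathcal W,\mathcal W'$ is symmetrizable. For every $q$, a discontinuity of size exactly $J_q$ occurs.

**Theorem 5 (additivity).** Write $\mathcal W_1\otimes\mathcal W_2=\{W_1\otimes W_2:W_j\in\mathcal W_j\}$. In both models,
$$C(\mathcal W_1\otimes\mathcal W_2,\mathcal V_1\otimes\mathcal V_2)=C(\mathcal W_1,\mathcal V_1)+C(\mathcal W_2,\mathcal V_2).$$

This disproves Conjecture 1 of [4], which asserts that two AV wiretap channels of zero randomness-assisted secrecy capacity can have a product of positive capacity.

**What remains open.** We do not determine the joint modulus exactly at fixed $\varepsilon,\eta>0$. Theorem 3(b) does not cover the range where both $1/\varepsilon$ and $\log b$ exceed $\sqrt a$. In particular, we do not decide whether compound channels with fixed $a$ admit some modulus independent of $b$ and $q$.

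## 3. Proof of Theorem 1

**Lemma 6.** Let $W_i,W_i'$ be channels with $q$ inputs and $k$ outputs, with $\operatorname{dist}(W_i,W_i')\le\varepsilon$ for $i\le n$. For every $(U,X^n)$,
$$\Big|I\big(U;\textstyle\bigotimes_iW_i\big)-I\big(U;\bigotimes_iW_i'\big)\Big|\le nf_{q\wedge k}(\varepsilon).$$

*Proof.* Given $X^n$, generate the output pairs $(Y_i,Y_i')$ independently, each from a maximal coupling of $W_i(\cdot|X_i)$ and $W_i'(\cdot|X_i)$. Then $\Pr[Y_i\ne Y_i']\le\varepsilon$, and
$$I(U;Y^n)-I(U;Y'^n)\le I(U;Y^n|Y'^n)\le I(X^n;Y^n|Y'^n)\le\sum_iI(X_i;Y_i|Y_i').$$
The last step uses $H(Y^n|Y'^n)\le\sum_iH(Y_i|Y_i')$ and $H(Y^n|X^n,Y'^n)=\sum_iH(Y_i|X_i,Y_i')$.

By Fano's inequality, the $i$th summand is at most $H(Y_i|Y_i')\le f_k(\varepsilon)$. The summand also equals
$$H(X_i|Y_i',Y_i')-H(X_i|Y_i,Y_i').$$
The laws of $(X_i,Y_i',Y_i')$ and $(X_i,Y_i,Y_i')$ are within distance $\varepsilon$, so (4) bounds this by $f_q(\varepsilon)$. Exchanging the two channels completes the proof. ∎

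**Proof of (6).** Take $\varepsilon'>\varepsilon$ and $\eta'>\eta$. Passing to convex hulls does not increase Hausdorff distance. So, in either model, each member of $\mathcal B_n$ is within $\varepsilon'$, factor by factor, of a member of $\mathcal B_n'$, and conversely. The same holds for $\mathcal E_n,\mathcal E_n'$ with $\eta'$. Apply Lemma 6 to the two terms of (1), and let $\varepsilon'\downarrow\varepsilon$ and $\eta'\downarrow\eta$. ∎

**Proof of (7).** We first show, by a standard support reduction, that some optimal $U$ for $(W,V)$ takes at most $a$ values.

Start with any optimal $U$. The polytope
$$\Big\{R\ge0:\ \sum_uR(u)P_{Y|U=u}=P_Y\Big\}$$
consists of probability vectors and contains $P_U$. Its vertices have at most $a$ nonzero entries. Write $P_U$ as a mixture of vertices, with mixing variable $T$, and keep $P_{X|U}$ fixed. Then $T$ is independent of $Y$, so
$$I(U;Y|T)=I(U;Y),\qquad I(U;Z|T)\le I(U;Z).$$
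Hence some vertex is optimal.

Use this $(U,X)$ for $(W',V')$. By Lemma 6, Bob's term changes by at most $f_{q\wedge a}(\varepsilon)$, and Eve's by at most $f_{q\wedge b}(\eta)$. The two induced channels from $U$ to Eve are also within distance $\eta$, and they have at most $a$ inputs. So Eve's term changes by at most $f_{a\wedge b}(\eta)$ as well. This bounds $C-C'$, and symmetry gives (7). ∎

## 4. Proof of Theorem 2

Let $N_{k,t}$ be the $k$-ary symmetric channel with error probability $t\wedge(1-1/k)$. Every example below extends to larger alphabets by duplicating inputs and leaving outputs unused.

**Part (a).** For the first claim, let $k=q\wedge a$, give Eve a constant output, and change Bob's channel from $N_{k,0}$ to $N_{k,\varepsilon}$. The capacity falls by $f_k(\varepsilon)$.

For the second, let $k=q\wedge a\wedge b$, give Bob $N_{k,0}$, and change Eve's channel from $N_{k,\eta}$ to $N_{k,0}$. The capacity falls from $f_k(\eta)$ to zero. ∎

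For part (b), both losses must occur at once. This needs the following estimates, which are uniform in the alphabet size.

**Lemma 7.** Let $\varepsilon>0$ be below a sufficiently small absolute constant. Put $\kappa=(\log(1/\varepsilon))^{-1/2}$ and $p=1-3\kappa$. For any input $X$ to $N_{k,\varepsilon}$, with output $Y$,
$$f_k(\varepsilon)-4\kappa\varepsilon\ \le\ H(Y)-pH(X)\ \le\ (1-p)\log k.\tag{8}$$

*Proof.* Let $P$ be the law of $X$. Put $\beta=\varepsilon/(k-1)$ and $\lambda=k\beta\le2\varepsilon$.

*Upper bound.* Let $\psi(w)=(1+w)\ln(1+w)-w$, let $w_j=kP(j)-1$, and let $s=1-\lambda$. Then
$$\log k-H(X)=\frac{\sum_j\psi(w_j)}{k\ln2},\qquad \log k-H(Y)=\frac{\sum_j\psi(sw_j)}{k\ln2}.$$
It therefore suffices to show $\psi(sw)\ge p\,\psi(w)$ for $w\ge-1$. Taylor's formula gives
$$\psi(sw)=w^2\int_0^s\frac{s-t}{1+tw}\,dt .$$
For $w\ge0$, rescaling $t$ shows $\psi(sw)\ge s^2\psi(w)$. For $-1\le w\le0$, the formula gives $\psi(w)\ge w^2/2$ and
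$$\psi(w)-\psi(sw)\le w^2\int_0^1\frac{\lambda\wedge(1-t)}{1-t}\,dt=w^2\lambda\ln(e/\lambda).$$
In both cases $\psi(sw)\ge(1-2\lambda\ln(e/\lambda))\psi(w)$. This is at least $p\,\psi(w)$ for small $\varepsilon$.

*Lower bound.* Since $H(Y)=f_k(\varepsilon)+H(X)-H(X|Y)$, we must show
$$H(X|Y)\le3\kappa H(X)+4\kappa\varepsilon.\tag{9}$$
The indicator $B$ of the event $X\ne Y$ is independent of $X$. Hence $H(X|Y)\le H(B|Y)+\varepsilon H(X)$.

Put $v_j=P(j)(1-P(j))\le\frac14$. The standard inequality $h(t)\le2\sqrt{t(1-t)}$ gives
$$H(B|Y)\le\sum_j2\sqrt{\beta v_j}.$$
For $0\le v\le\frac14$ we claim that
$$2\sqrt{\beta v}\le\kappa v\log(1/v)+2\kappa\beta .$$
If $0<v\le\sqrt\varepsilon$, this follows from the AM–GM inequality and $\log(1/v)\ge1/(2\kappa^2)$. If $v>\sqrt\varepsilon$, then $2\sqrt{\beta v}\le2\varepsilon^{1/4}v\le\kappa v\log(1/v)$, because $\varepsilon^{1/4}\le\kappa$ for small $\varepsilon$.

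Finally,
$$\sum_jv_j\log(1/v_j)\le H(X)+\sum_jP(j)\,h(P(j))\le2H(X),$$
since $h(P(j))\le H(X)$. Thus $H(X|Y)\le(2\kappa+\varepsilon)H(X)+2\kappa\lambda$, which implies (9). ∎

**Part (b).** Let $r\ge2$ divide $k$, and let $g:[k]\to[r]$ have fibres of equal size. With $p$ as in Lemma 7, define:

* $W=N_{k,0}$ and $W'=N_{k,\varepsilon}$.
* $V'$ outputs $g(X)$ with probability $p$, and an erasure otherwise.
* $V$ does the same, except that a non-erased output is passed through $N_{r,\varepsilon/p}$.

Both distances equal $\varepsilon$, and the alphabet sizes are $k,k,r+1$. Taking $U=X$ uniform gives
$$C(W,V)\ge\log k-p\log r+pf_r(\varepsilon/p).$$

For $(W',V')$ and any $U$, the secrecy rate equals
$$\big[H(Y')-pH(g(X))\big]-\big[H(Y'|U)-pH(g(X)|U)\big].$$
By (8) and $H(g(X))\ge H(X)-\log(k/r)$, the first bracket is at most $\log k-p\log r$. By (8) for each value of $U$, and $H(g(X)|U)\le H(X|U)$, the second bracket is at least $f_k(\varepsilon)-4\kappa\varepsilon$. Therefore
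$$C(W,V)-C(W',V')\ge f_k(\varepsilon)+pf_r(\varepsilon/p)-4\kappa\varepsilon=f_k(\varepsilon)+f_r(\varepsilon)-O(\kappa\varepsilon).$$
The last step uses $pf_r(\varepsilon/p)-f_r(\varepsilon)=ph(\varepsilon/p)-h(\varepsilon)=\varepsilon\log p+O(\varepsilon^2)$.

For the first claim of (b), take $k=r=q$. For the second, take $r=b-1$, and let $k$ be the largest multiple of $r$ not exceeding $q\wedge a$. Then $(q\wedge a)-1\le2(k-1)$ and $b-1\le2(r-1)$, so each of the two terms loses at most $\varepsilon$. ∎

## 5. Proof of Theorem 3

### The construction

Fix a prime power $d$, integers $k\ge m\ge1$, and $p\in(0,1)$. An input is a vector $x=(x(1),\dots,x(k))\in\mathbb F_d^k$. Define the following channels.

* For $s\in[k]^m$, the channel $W_s$ outputs $(j,x(s_j))$ with probability $p/m$ for each $j\in[m]$, and otherwise outputs $\bot$. Let $\mathcal W=\{W_s:s\in[k]^m\}$.
* $V_0$ outputs $(c,x(c))$ with probability $p/k$ for each $c\in[k]$, and otherwise outputs $\bot$.
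* $V_\eta$ outputs the whole vector $x$ with probability $\eta$, and otherwise acts as $V_0$.

Thus $a=md+1$, $b=d^k+kd+1$, and $\operatorname{dist}(V_0,V_\eta)=\eta$.

**Proposition 8.** In the compound model:

**(i)** $C(\mathcal W,V_0)\ge p(1-m/k)\log d$.

**(ii)** If $L$ is a positive integer with $Lp\le(1-p)m\eta$, then $C(\mathcal W,V_\eta)\le(2p/L)\log d$.

Bob's only advantage is that he keeps returning to the same $m$ components, while Eve spreads her samples over $k$. Part (i) exploits this with noise that is heavy enough for Eve and light for Bob, in the spirit of indirect decoding [12]. Part (ii) shows that occasionally seeing the whole input removes the advantage, whatever the code.

### Proof of (i)

Let $r=\lceil pn/k\rceil$, and let $\Gamma$ be an $r\times n$ matrix over $\mathbb F_d$. Regard $X^n$ as a $k\times n$ matrix, and set
$$X^n=U+\Xi\Gamma ,$$
where $U\in\mathbb F_d^{k\times n}$ and $\Xi\in\mathbb F_d^{k\times r}$ are independent and uniform. The entries of $X^n$ are then independent and uniform.

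Bob sees $pn$ entries on average, at positions that are known to him and independent of $(U,X^n)$. Given $U$ and the positions, these entries depend on at most $m$ rows of $\Xi$. So, for every $s$,
$$I(U;W_s^{\otimes n})\ge(pn-mr)\log d .$$

Let $R_c$ be the set of times at which Eve sees component $c$, and let $\Gamma_{R_c}$ consist of the corresponding columns of $\Gamma$. Then
$$I(U;V_0^{\otimes n})=\sum_{c=1}^k\mathbb E\big[|R_c|-\operatorname{rank}\Gamma_{R_c}\big]\log d .$$
A uniformly random $r\times t$ matrix has expected rank at least $(r\wedge t)-1$. Indeed, its kernel on the smaller side has expected cardinality at most 2, and Jensen's inequality applies. Also, $|R_c|$ is binomial with mean at most $r$, so $\mathbb E(|R_c|-r)_+\le\sqrt n$.

Hence some $\Gamma$ gives $I(U;V_0^{\otimes n})\le k(1+\sqrt n)\log d$. Formula (1) now proves (i). ∎

### Proof of (ii)

The argument combines the Csiszár–Körner telescoping identity [5] with averaging over the amount of revealed side information, a device known as pinning [13].

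Fix $n$ and $(U,X^n)$. Let $S_0,S_1,\dots,S_m$ be independent and uniform on $[k]$, and put $S=(S_1,\dots,S_m)$. Let $Y^n,Z^n,Z'^n$ be the outputs of $W_S^{\otimes n},V_0^{\otimes n},V_\eta^{\otimes n}$. Unless stated otherwise, all auxiliary randomness is mutually independent and independent of $(U,X^n)$.

A minimum over states is at most an average. By (1), it therefore suffices to prove
$$\Delta:=I(U;Y^n|S)-I(U;Z'^n)\le\frac{2pn}{L}\log d .\tag{10}$$

**Step 1: side information.** Put
$$\theta=\frac{p/m}{1-p+p/m}.$$
The hypothesis gives $L\theta\le\eta$. Let $T_1,\dots,T_L\subseteq[n]$ be independent random sets, each containing each time independently with probability $\theta$. For $0\le\ell\le L$, let $G_\ell$ consist of $T_1,\dots,T_\ell$ and the vectors $X_t$ for $t\in T_1\cup\dots\cup T_\ell$.

Each time lies in this union with probability at most $\eta$. So $(Z^n,G_\ell)$ can be simulated from $Z'^n$, letter by letter. It follows that
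$$\Delta\le I(U;Y^n,G_\ell|S)-I(U;Z^n,G_\ell|S).$$
Replacing $Z_i$ by $Y_i$ one position at a time, we get, for every $\ell$,
$$\Delta\le\sum_{i=1}^n\Delta_{i,\ell},\qquad \Delta_{i,\ell}=I(U;Y_i|D_{i,\ell})-I(U;Z_i|D_{i,\ell}),\tag{11}$$
where $D_{i,\ell}=(S,Y^{i-1},Z_{i+1}^n,G_\ell)$.

**Step 2: symmetry.** Fix $i$, and write $A_j=X_i(S_j)$ for $0\le j\le m$. The selections made by the channels at time $i$ are independent of $(U,X^n,D_{i,\ell})$. The joint law is also invariant under permuting Bob's labels $1,\dots,m$ together with the entries of $S$. Hence
$$\Delta_{i,\ell}=p\,\big[I(U;A_1|D_{i,\ell})-I(U;A_0|S_0,D_{i,\ell})\big].\tag{12}$$

**Step 3: comparing label 1 with a fresh component.** Let $\widetilde Y^n$ be the output of a copy of Bob's channel in which every output with label 1 is replaced by $\bot$. It does not involve $S_1$. For $0\le\ell\le L$, define
$$K_\ell=(S_2,\dots,S_m,\widetilde Y^{i-1},Z_{i+1}^n,G_\ell).$$
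The pair $(S_0,S_1)$ is independent of $(U,X^n,K_L)$. Therefore the numbers
$$\alpha_\ell=H(A_j|S_j,K_\ell),\qquad\beta_\ell=H(A_j|S_j,U,K_\ell)$$
are the same for $j=0$ and $j=1$. They lie in $[0,\log d]$.

Fix $\ell<L$. The quantity (12) depends only on the joint law of its variables, so we may realize $Y^n$ as
$$Y_t=\begin{cases}(1,X_t(S_1)),&\text{if }\widetilde Y_t=\bot\text{ and }t\in T_{\ell+1},\\ \widetilde Y_t,&\text{otherwise.}\end{cases}$$
This has the correct joint law. Label 1 occurs with probability $(1-p+p/m)\theta=p/m$, and $T_{\ell+1}$ is independent of $G_\ell$.

In this realization, $D_{i,\ell}$ determines $(S_1,K_\ell)$ and is determined by $(S_1,K_{\ell+1})$. Write each mutual information in (12) as a difference of conditional entropies of $A_1$ or $A_0$. Since conditioning reduces entropy,
$$I(U;A_1|D_{i,\ell})\le\alpha_\ell-\beta_{\ell+1},\qquad I(U;A_0|S_0,D_{i,\ell})\ge\alpha_{\ell+1}-\beta_\ell .$$
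In the second inequality, the conditioning on $S_1$ drops out by independence. Thus
$$\Delta_{i,\ell}\le p\,\big[(\alpha_\ell-\alpha_{\ell+1})+(\beta_\ell-\beta_{\ell+1})\big].$$

**Step 4: averaging.** The last bound telescopes, giving $\sum_{\ell=0}^{L-1}\Delta_{i,\ell}\le2p\log d$ for every $i$. Averaging (11) over $\ell=0,\dots,L-1$ proves (10). ∎

### Proof of Theorem 3(a)

Take $\eta=\delta$, $p=1-\delta/3$, and an integer $L\ge2/\delta$. Choose $m$ with $Lp\le(1-p)m\eta$, and then $k\ge3m/\delta$. Finally, choose $d$ so large that $\log d\ge(1-\delta/3)\log(md+1)$. Proposition 8 gives
$$C(\mathcal W,V_0)\ge(1-\delta/3)^3\log a\ge(1-\delta)\log a,\qquad C(\mathcal W,V_\delta)\le\delta\log a .$$
This proves (a). ∎

### Proof of Theorem 3(b)

The upper bound follows from (6) and $0\le C\le\log a$.

For the lower bound, put $\Lambda=\min\{\log a,\varepsilon\log b\}$. Since $f_b(\varepsilon)\le f_a(\varepsilon)+\varepsilon\log b$,
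$$\min\{\log a,\ f_a(\varepsilon)+f_b(\varepsilon)\}\le2f_a(\varepsilon)+\Lambda .$$
Theorem 2(a) gives $\Omega\ge f_a(\varepsilon)\ge\varepsilon\log a$. It remains to prove $\Omega\ge\Lambda/1024$.

If $\log b\le4$ or $\varepsilon\ge\frac14$, then $\varepsilon\log a\ge\Lambda/4$ and we are done. Otherwise the hypothesis forces $a>16$. Set
$$m=\Big\lfloor\min\Big\{\frac1\varepsilon,\frac{\log b}4\Big\}\Big\rfloor,\qquad t=\Big\lfloor\frac14\min\Big\{\frac{\log b}m,\log a\Big\}\Big\rfloor .$$
Both are positive integers, and $m\le\sqrt a$.

Use the construction with $d=2^t$, $k=2m$, $L=8$, $\eta=\varepsilon$ and $p=m\varepsilon/16\le1/16$. The condition $Lp\le(1-p)m\eta$ holds. The alphabets fit, because
$$md+1\le a^{3/4}+1\le a,\qquad d^{2m}+2md+1\le d^{4m}\le b .$$
Proposition 8 gives
$$\Omega\ge\frac{pt}2-\frac{pt}4=\frac{m\varepsilon t}{64}.$$
Using $\lfloor u\rfloor\ge u/2$ for $u\ge1$, and $\log a\ge4$, we obtain $m\varepsilon\log a\ge\Lambda/2$. Hence
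$$m\varepsilon t\ge\tfrac18\min\{\varepsilon\log b,\ m\varepsilon\log a\}\ge\Lambda/16 ,$$
and so $\Omega\ge\Lambda/1024$. ∎

## 6. Proof of Theorem 4

If both families are symmetrizable, or neither is, then (2) and (6) give the bound without $J_q$. In the remaining case, by (2) and (6), it suffices to show that $C(\mathcal W,\mathcal V)\le J_q$ whenever $\mathcal W$ is symmetrizable.

By the theorem of Blackwell, Breiman and Thomasian [14],
$$C(\mathcal W,\mathcal V)\le\max_{P_X}\ \min_{W\in\operatorname{conv}\mathcal W}I(X;W),$$
with equality when Eve's output is constant.

Given $X\sim P$, let $X'$ be an independent copy, and draw the state from $\sigma(\cdot|X')$. The resulting channel from $X$ to $Y$ lies in $\operatorname{conv}\mathcal W$. The law of $Y$ given $(X,X')$ depends only on the set $\{X,X'\}$. Therefore
$$I(X;Y)\le I(X;\{X,X'\})=H(P)-1+\sum_xP(x)^2 .$$
Let $u$ be the uniform law. Pinsker's inequality gives
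$$\log q-H(P)\ge\tfrac12\|P-u\|_1^2\ge\|P-u\|_2^2=\sum_xP(x)^2-\frac1q .$$
The middle step holds because the entries of $P-u$ sum to zero. Thus $I(X;Y)\le J_q$.

For sharpness, give Eve a constant output. Let the states be $s\in\mathcal X$, and let $W_s$ output the set $\{x,s\}$. This family is symmetrizable, so $C_{\rm un}=0$. For uniform $X$, convexity and permutation symmetry show that the uniform state law minimizes $I(X;Y)$. The minimum is $J_q$, so $C=J_q$.

Now modify each $W_s$ so that, with probability $\varepsilon>0$, it outputs $\{x\}$ instead. In every state, the output $\{x\}$ has positive probability under input $x$ and zero probability under any other input. The modified family is therefore not symmetrizable. By (2) and (6), its unassisted capacity tends to $J_q$ as $\varepsilon\to0$. ∎

For $q=2$, this is the example in [1]. That example thus has the largest jump possible for binary inputs.

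## 7. Proof of Theorem 5

For the inequality "$\ge$", use independent pairs $(U_1,X_1^n)$ and $(U_2,X_2^n)$ in (1). Eve's information adds. Bob's satisfies
$$I(U_1U_2;Y_1Y_2)\ge I(U_1;Y_1)+I(U_2;Y_2),$$
and the two marginal channels belong to the respective sets $\mathcal B_n$. We prove "$\le$" in three steps.

**Step 1: conditioning does not help.** For a single pair $(\mathcal W,\mathcal V)$ of capacity $C$, and any finite $(Q,U,X^n)$, we claim that
$$\inf_{B\in\mathcal B_n}I(U;B|Q)-\sup_{E\in\mathcal E_n}I(U;E|Q)\le nC.\tag{13}$$
Take $N$ copies of $(U,X^n)$ that are conditionally independent given one common $Q$. Put $\widehat U=(Q,U_1,\dots,U_N)$.

Every member of $\mathcal B_{nN}$ has the form $B^{\otimes N}$ with $B\in\mathcal B_n$, and $I(\widehat U;B^{\otimes N})\ge N\,I(U;B|Q)$. Every member of $\mathcal E_{nN}$ is a product of $N$ members of $\mathcal E_n$. Its output therefore has mutual information at most $H(Q)+N\sup_EI(U;E|Q)$ with $\widehat U$. Substituting in (1) and letting $N\to\infty$ proves (13).

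**Step 2: one mixture works for all inputs.** Fix $n$ and $\delta>0$. Apply Lemma 6, for each value of $Q$, to sufficiently fine finite nets of channels. Together with (13), this gives a finite set $\mathcal F\subseteq\mathcal B_n\times\mathcal E_n$ such that, for every $(Q,U,X^n)$, the vector
$$\big(I(U;B|Q)-I(U;E|Q)\big)_{(B,E)\in\mathcal F}$$
has a coordinate at most $n(C+\delta)$.

These vectors form a convex set, since a mixing variable can be appended to $Q$. This set misses the open orthant $(n(C+\delta),\infty)^{\mathcal F}$. A separating hyperplane gives a probability distribution $\nu$ on $\mathcal F$ with
$$\mathbb E_{(B,E)\sim\nu}\big[I(U;B|Q)-I(U;E|Q)\big]\le n(C+\delta)\quad\text{for all }(Q,U,X^n).\tag{14}$$

**Step 3: the product.** Choose such distributions $\nu_1,\nu_2$ for the two factors, whose capacities we call $C_1,C_2$. Fix any $(U,X_1^n,X_2^n)$. For fixed pairs $(B_j,E_j)$, let $Y_j,Z_j$ be their output blocks, generated independently given the inputs. The chain rule gives
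$$\begin{aligned}I(U;Y_1Y_2)-I(U;Z_1Z_2)={}&\big[I(U;Y_1|Y_2)-I(U;Z_1|Y_2)\big]\\&+\big[I(U;Y_2|Z_1)-I(U;Z_2|Z_1)\big].\end{aligned}$$
Average this identity over $\nu_1\otimes\nu_2$. Apply (14) to the first bracket with $Q=Y_2$, and to the second with $Q=Z_1$. The average is at most $n(C_1+C_2+2\delta)$.

The channels $B_1\otimes B_2$ and $E_1\otimes E_2$ belong to the sets $\mathcal B_n$ and $\mathcal E_n$ of the product. So this average bounds the bracket in (1) for the product from above. Since $n$ and $\delta$ were arbitrary, the product capacity is at most $C_1+C_2$. ∎
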